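\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\LP{\mathcal{LP}^{+}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\cc{\mathbf{c}}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}

\title{Zeros of hypergeometric functions and a half-plane form of Laguerre's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} Laguerre's theorem shows that a power series has only real zeros when its coefficients are interpolated by a suitable entire function. It reaches the generalized hypergeometric functions only if the upper and lower parameters differ by integers. We prove that, for series of the Bessel type, it is enough for the interpolating function to be holomorphic in a half-plane and to grow in modulus along vertical lines. A companion theorem confines the zeros of series of the Kummer type to the closed left half-plane. As a consequence we find where the conjecture of Kalmykov and Karp is true: for every $p$ and $\min(\b)\ge1/2$, the function ${}_pF_{p+1}(\a;\b,\beta;z)$ has only real zeros for all $\a\ge\b$ if and only if $\beta\le2\min(\b)+1/2$. We also solve a problem of Csordas and Forg\'{a}cs on multiplier sequences, and answer for $a\ge1/2$ Sokal's question on the positive parameters for which ${}_1F_2(a;b,c;z)$ has only real zeros.}
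\end{center}

\bigskip

Keywords: \emph{generalized hypergeometric function, Fox--Wright function, real zeros, Laguerre--P\'{o}lya class, multiplier sequence, M\"{u}ntz--Legendre polynomial}

\bigskip

MSC2020: 33C20, 30C15, 30D15, 26C10

\bigskip

\section{Introduction}

Let $\a=(a_1,\ldots,a_p)$ and $\b=(b_1,\ldots,b_q)$ be vectors with positive components, and let $p\le q$. This paper is about the zeros of the entire function
\begin{equation}\label{eq:pFq}
{}_pF_q(\a;\b;z)=\sum_{k=0}^{\infty}\frac{(\a)_k}{(\b)_k}\frac{z^k}{k!},\qquad (\a)_k=\frac{\Gamma(\a+k)}{\Gamma(\a)}.
\end{equation}
Here $\Gamma(\a)=\Gamma(a_1)\cdots\Gamma(a_p)$, and sums and inequalities involving vectors are read componentwise. The function (\ref{eq:pFq}) is of the Kummer type if $q=p$ and of the Bessel type if $q=p+1$. We write $\LP$ for the Laguerre--P\'{o}lya class of locally uniform limits of polynomials with nonnegative coefficients and only real zeros. For $p<q$ the function (\ref{eq:pFq}) has order less than one, so it lies in $\LP$ exactly when all its zeros are real.

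Karp and L\'{o}pez \cite{KL,KL2} studied these zeros by writing the Kummer and Bessel type functions as Laplace and Fourier transforms of Meijer's $G$ function. If the density is positive and monotone, theorems going back to P\'{o}lya \cite{Polya} apply. They show, for example, that ${}_pF_p$ has all its zeros in the right half-plane when the lower parameters suitably dominate the upper ones. When the upper parameters dominate, the density is in general not integrable. It can be regularized \cite{KL}, but positivity is lost.

It is in this second regime that the zeros were expected to be real. The evidence comes from Laguerre's theorem: if $W$ is a real entire function of order less than two with only negative zeros and $W(0)>0$, then $\sum_kW(k)z^k/k!\in\LP$ (see \cite[Lemma~1]{BS}). The choice $W(s)=\Gamma(\a+s)/\Gamma(\b+s)$ gives ${}_pF_q\in\LP$ if $a_i-b_i\in\N_0$ for $i=1,\ldots,p$ \cite{Hille,Richards,KK}. For $p=q$ there are no other cases, up to reordering \cite{KiKim}. For $p<q$, Kalmykov and Karp \cite[Conjecture~3]{KK} conjectured that the inequalities $a_i>b_i$ suffice. Sokal \cite{Sokal} disproved this by letting $b_{p+1},\ldots,b_q$ tend to infinity. He left open what happens when these parameters are bounded, and asked in particular for the exact set of parameters with ${}_1F_2\in\LP$. Sufficient conditions and necessary conditions for ${}_1F_2$ were later found by Cho, Chung and Park \cite{CCP}; see also \cite{Zullo}.

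The obstacle is that $W$ has poles unless the differences are integers. Craven and Csordas \cite{CC} asked for a version of Laguerre's theorem with meromorphic $W$, and Csordas and Forg\'{a}cs \cite{CF} collected open problems on Bessel type series whose coefficients are not interpolated by entire functions. Recently Kabluchko and Marynych \cite{KM} settled one such case by proving that $\sum_kz^k/(k!)^{\alpha}\in\LP$ for all real $\alpha\ge2$.

Our main purpose is to prove a general theorem of this kind. Put $\Pi=\{z:\Re z>0\}$. Let $\P$ be the class of functions $V$, holomorphic in $\Pi$ and positive on $(0,\infty)$, such that
\begin{equation}\label{eq:P}
\tau\mapsto|V(x+i\tau)|~~\text{is nondecreasing on}~[0,\infty)~\text{for every}~x>0.
\end{equation}
For entire functions, monotonicity of this type defines the P\'{o}lya class \cite{deBranges}. Here nothing is assumed outside $\Pi$, and no growth condition is imposed. The class $\P$ contains Laguerre's functions $W$, the ratios $\Gamma(z+a)/\Gamma(z+b)$ with $a\ge b\ge0$, and the complete Bernstein functions. It is closed under products and under arbitrary positive powers. We prove that
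\begin{equation}\label{eq:main}
\sum_{k=0}^{\infty}\frac{V(k+\kappa)}{\sqrt{k+\kappa}}\,\frac{z^k}{(2\kappa)_k\,k!}\in\LP\quad\text{for all}~V\in\P~\text{and}~\kappa>0.
\end{equation}

Section~2 contains the core of the proof. We write a polynomial analogue of (\ref{eq:main}) as the imaginary part of a Laplace integral, show that this integral never vanishes, and compute its winding number by a deformation. A deformation controlled by an integral inequality is also used in \cite{KM}. The inequality there concerns the operator $(x\,d/dx)^s$ with $1\le s\le2$. Ours is an inequality in the plane of the summation index, and it uses no information about $V$ beyond (\ref{eq:P}).

In Section~3 we derive (\ref{eq:main}) and its analogue for series of the Kummer type. Section~4 gives the applications. Subsection~4.1 establishes the threshold $\beta\le2\min(\b)+1/2$ in the conjecture of Kalmykov and Karp, and a test for the Fox--Wright functions. Subsection~4.2 deals with multiplier sequences. Subsection~4.3 treats Sokal's question by a separate argument based on the differential equation. Two bounded ranges remain undecided: $2\min(\b)<\beta\le2\min(\b)+1/2$ when $\min(\b)<1/2$, and $b+c\le3a+1/2$ for ${}_1F_2(a;b,c;z)$ when $a<1/2$. The facts about $\P$ that we need are proved in the Appendix.

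\section{Laplace integrals without zeros}

\subsection{The basic lemma}

Let $\Q$ be the open first quadrant. Denote by $\P_0$ the set of those $V\in\P$ that extend holomorphically, and without zeros, to a neighborhood of $\overline{\Pi}\cup\{\infty\}$ in the Riemann sphere. Fix $n\in\N_0$ and numbers $0<\lambda_0<\cdots<\lambda_n$, and put
$$
B(z)=\prod_{k=0}^{n}\frac{\lambda_k+z}{\lambda_k-z},\qquad \rho(z)=\prod_{j}\frac{\zeta_j-z}{\zeta_j'-z}.
$$
The second product is finite, $\zeta_j<\zeta_j'$, and the segments $[\zeta_j,\zeta_j']$ lie in distinct components of $(0,\infty)\setminus\{\lambda_0,\ldots,\lambda_n\}$. This product may be empty; only subsection~3.2 needs $\rho\ne1$. We consider the function
\begin{equation}\label{eq:M}
M(z)=z^{-\gamma}V(z)B(z)\rho(z),\qquad V\in\P_0,\quad0\le\gamma\le1/2.
\end{equation}
Its poles in $\Pi$ are the points $\lambda_k$ and $\zeta_j'$, and they are simple. At a pole $\xi$ the number $r(\xi)=-\mathop{\mathrm{res}}_{z=\xi}M(z)$ has the sign that $M$ takes just to the left of $\xi$. Thus, with $\lambda_{n+1}=\infty$,
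\begin{equation}\label{eq:signs}
r(\xi)<0~~\text{if}~\xi<\lambda_0,\qquad(-1)^kr(\xi)>0~~\text{if}~\lambda_k\le\xi<\lambda_{k+1}.
\end{equation}
For $u>0$ define
$$
H(u)=\int_0^{e^{i\pi/4}\infty}M(z)e^{-uz}dz,\qquad f(u)=\sum_{\xi}r(\xi)e^{-u\xi}.
$$
Moving the path to the positive axis, with small indentations above the poles, we get
\begin{equation}\label{eq:ImH}
\Im H(u)=\pi f(u).
\end{equation}

\begin{lemma}\label{lm:nonzero}
$H(u)\ne0$ for all $u>0$.
\end{lemma}
\textbf{Proof.} Suppose that $H(u)=0$. Put $m(z)=M(z)e^{-uz}$ and $g(z)=\int_0^zm(t)dt$, the path lying in $\Q$. The function $g$ is continuous in $\overline{\Q}$, apart from logarithmic singularities at the poles, and $g(z)=O(|z|^{1-\gamma})$ at the origin. On the positive axis
$$
\Im g(x)=\pi S(x),\qquad S(x)=\sum_{\xi<x}r(\xi)e^{-u\xi}.
$$
The step function $S$ is not identically zero, and by (\ref{eq:ImH}) it vanishes beyond the last pole. The assumption $H(u)=0$ also gives, for large $z\in\overline{\Q}$,
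\begin{equation}\label{eq:infinity}
\frac{g(z)}{m(z)}=-\int_0^{\infty}\frac{M(z+t)}{M(z)}e^{-ut}dt\longrightarrow-\frac1u\quad\text{as}~|z|\to\infty.
\end{equation}
The convergence is uniform in $\arg z$, because $z^{\gamma}M(z)$ has a finite nonzero limit at infinity and $|z+t|\ge|z|$.

We now record the sign changes of $S$. Let $\ell_0$ be the first pole at which $S$ becomes positive, $\ell_1$ the first pole after $\ell_0$ at which $S$ becomes negative, and so on. Let $\ell_s$ be the last point obtained, with $s=-1$ if $S$ is never positive. Then
\begin{equation}\label{eq:Ssign}
S(x)\prod_{j=0}^{s}(\ell_j-x)\le0\quad\text{for}~x>0.
\end{equation}
The number $r(\ell_j)$ has the sign $(-1)^j$. By (\ref{eq:signs}), no $\ell_j$ lies to the left of $\lambda_0$, and each interval $[\lambda_k,\lambda_{k+1})$ contains at most one of them. Hence
\begin{equation}\label{eq:ell}
s\le n\quad\text{and}\quad\ell_j\ge\lambda_j~~\text{for}~j=0,\ldots,s.
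\end{equation}
Define
$$
K(z)=\frac{z^{\gamma-1}e^{uz}\rho(-z)}{V(z)}\,\frac{\prod_{j=0}^{s}(\ell_j^2-z^2)}{\prod_{k=0}^{n}(\lambda_k+z)^2}.
$$
This function is holomorphic on $\overline{\Q}\setminus\{0\}$ and satisfies
\begin{equation}\label{eq:mK}
z\,m(z)K(z)=\rho(z)\rho(-z)\frac{\prod_{j=0}^{s}(\ell_j^2-z^2)}{\prod_{k=0}^{n}(\lambda_k^2-z^2)}.
\end{equation}
The product $gK$ is bounded near the origin and has at most logarithmic singularities at the poles of $M$. So Cauchy's theorem gives, for large $T$,
\begin{equation}\label{eq:Cauchy}
\Im\int_0^{iT}gK\,dz=\Im\int_0^{T}gK\,dx+\int_0^{\pi/2}\Re\bigl[zg(z)K(z)\bigr]_{z=Te^{i\phi}}\,d\phi.
\end{equation}

The first term on the right equals $\pi\int_0^{\infty}S(x)K(x)dx$. It does not depend on $T$, and it is strictly negative by (\ref{eq:Ssign}). The right hand side of (\ref{eq:mK}) tends at infinity to $1$ if $s=n$ and to $0$ if $s<n$. By (\ref{eq:infinity}), the last term in (\ref{eq:Cauchy}) therefore tends to $-\pi/(2u)$ or to $0$. Thus the right hand side of (\ref{eq:Cauchy}) is negative for large $T$.

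On the imaginary axis $|B|=1$ and $\rho(z)\rho(-z)=|\rho(z)|^2$. Dividing (\ref{eq:mK}) by $|m|^2$ we obtain
$$
iK(i\tau)=\omega(\tau)\overline{m(i\tau)},\qquad
\omega(\tau)=\frac{\tau^{2\gamma-1}}{|V(i\tau)|^2}\,\frac{\prod_{j=0}^{s}(\ell_j^2+\tau^2)}{\prod_{k=0}^{n}(\lambda_k^2+\tau^2)}.
$$
The weight $\omega$ is positive. It is nonincreasing in view of (\ref{eq:P}), (\ref{eq:ell}) and $\gamma\le1/2$. Moreover, $\frac{d}{d\tau}|g(i\tau)|^2=2\Im[g(i\tau)\overline{m(i\tau)}]$, and $\omega(\tau)|g(i\tau)|^2=O(\tau)$ as $\tau\to0$. Integration by parts yields
$$
\Im\int_0^{iT}gK\,dz=\frac12\int_0^T\omega(\tau)\,d|g(i\tau)|^2
=\frac12\omega(T)|g(iT)|^2-\frac12\int_0^T|g(i\tau)|^2\omega'(\tau)d\tau\ge0.
$$
This contradicts (\ref{eq:Cauchy}). $\hfill\square$

\subsection{Counting the zeros}

\begin{lemma}\label{lm:count}
The function $f$ has at least $n$ distinct zeros in $(0,\infty)$.
\end{lemma}
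\textbf{Proof.} For $0\le t\le1$ replace $\gamma$, $V$, $\zeta_j$ by $t\gamma$, $V^t$, $t\zeta_j+(1-t)\zeta_j'$. The result is again of the form (\ref{eq:M}); we denote the corresponding functions by $\rho_t$ and $H_t$. By dominated convergence,
$$
h(t,u)=u^{1-t\gamma}H_t(u)=\int_0^{e^{i\pi/4}\infty}z^{-t\gamma}\,(V^tB\rho_t)(z/u)\,e^{-z}dz
$$
extends continuously to $[0,1]\times[0,\infty]$, with
$$
h(t,\infty)=\Gamma(1-t\gamma)V(0)^t\rho_t(0)>0,\qquad h(t,0)=(-1)^{n+1}\Gamma(1-t\gamma)V(\infty)^t.
$$
By Lemma~\ref{lm:nonzero}, $h$ has no zeros on this rectangle. Choose the continuous branch of $\arg h$ that vanishes for $u=\infty$. Then $\arg h(t,0)$ is a multiple of $\pi$, and so it does not depend on $t$. We compute it at $t=0$, where $M=B$.

We have $B(i\tau)=e^{i\theta(\tau)}$, where $\theta(\tau)=2\sum_k\arctan(\tau/\lambda_k)$ is increasing and strictly concave on $[0,\infty)$. Put
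$$
\Theta(u)=\max_{\tau\ge0}\,(\theta(\tau)-u\tau).
$$
This function is continuous, vanishes for large $u$, and tends to $(n+1)\pi$ as $u\to0$. If $u$ is replaced by $u-i\varepsilon$ with $\varepsilon>0$, the path in $H_0$ can be turned to the imaginary axis. Therefore
$$
\Re\bigl[e^{-i\Theta(u)}H_0(u)\bigr]=\lim_{\varepsilon\downarrow0}\int_0^{\infty}e^{-\varepsilon\tau}\sin v(\tau)\,d\tau,\qquad v(\tau)=\Theta(u)-\theta(\tau)+u\tau.
$$
The function $v$ is strictly convex and attains its minimum value $0$ at a point $\tau_0\ge0$. Split the integral at $\tau_0$, and put $\varepsilon=0$ in the part over $(0,\tau_0)$. With $v$ as the new variable, each part becomes $\int_0^L\varphi(v)\sin v\,dv$, where $0\le L\le\infty$ and $\varphi$ is positive and decreasing. Such an integral is nonnegative. Hence $\cos(\arg h(0,u)-\Theta(u))\ge0$, and by continuity $|\arg h(0,u)-\Theta(u)|\le\pi/2$ for all $u>0$. It follows that $\arg h(0,0)=(n+1)\pi$.

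So $\arg h(1,u)$ takes each of the values $\pi,2\pi,\ldots,n\pi$ in $(0,\infty)$, and the claim follows from (\ref{eq:ImH}). $\hfill\square$

\begin{theorem}\label{th:Muntz}
Let $V\in\P$ and $0<\lambda_0<\cdots<\lambda_n$. Then the M\"{u}ntz polynomial
\begin{equation}\label{eq:Muntz}
\sum_{k=0}^{n}\frac{V(\lambda_k)}{\sqrt{\lambda_k}}\,\frac{\prod_{j=0}^{n}(\lambda_j+\lambda_k)}{\prod_{j\ne k}(\lambda_j-\lambda_k)}\,x^{\lambda_k}
\end{equation}
has exactly $n$ zeros in $(0,\infty)$, counted with multiplicity.
\end{theorem}
\textbf{Proof.} By Descartes' rule there are at most $n$ zeros. If $V\in\P_0$, then (\ref{eq:Muntz}) is $f(-\log x)$ with $\gamma=1/2$ and $\rho=1$, so Lemma~\ref{lm:count} applies. Multiplying $V$ by $e^{Az}$ with real $A$ only rescales $x$. By Property~4 in the Appendix, every $V\in\P$ is a limit of such products. The coefficients of the approximating polynomials have nonzero limits, so their positive zeros stay in a compact subset of $(0,\infty)$. Hurwitz's theorem completes the proof. $\hfill\square$

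\textbf{Remark.} If the factor $V(\lambda_k)/\sqrt{\lambda_k}$ is replaced by $1/(\lambda_k+\lambda_n)$, then (\ref{eq:Muntz}) becomes a M\"{u}ntz--Legendre polynomial, whose zeros are counted by orthogonality \cite{BEZ}. Its well-known contour integral is the model for (\ref{eq:M}).

\section{Extensions of Laguerre's theorem}

\subsection{Series of the Bessel type}

To show that our bound is sharp we need a standard consequence of the asymptotics of ${}_1F_2$. Its second part will be used in subsection~4.3.

\begin{lemma}\label{lm:asymp}
Let $a,b,c>0$ and $\delta=3a+1/2-b-c$.

\emph{(a)} If $\delta<0$ and $a-b,\,a-c\notin\N_0$, then ${}_1F_2(a;b,c;z)$ has infinitely many non-real zeros.

\emph{(b)} If the parameters range over a compact set on which $\delta>0$, then all zeros outside a fixed disk are real and simple.
\end{lemma}
\textbf{Proof.} Put $\nu=2a-\delta$. By \cite[Section~16.11(ii)]{NIST}, as $x\to\infty$ in $|\arg x|\le\pi/2$,
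\begin{multline*}
\frac{{}_1F_2(a;b,c;-x^2)}{\Gamma(b)\Gamma(c)}=\frac{x^{-2a}}{\Gamma(b-a)\Gamma(c-a)}+O(|x|^{-2a-2})
\\
+\frac{x^{-\nu}}{\sqrt{\pi}\,\Gamma(a)}\Bigl(\cos(2x-\pi\nu/2)+O\bigl(e^{2|\Im x|}/|x|\bigr)\Bigr),
\end{multline*}
locally uniformly in the parameters. In case (a) the first term is nonzero and dominates on the real axis, so there are finitely many real zeros. An entire function of order $1/2$ has infinitely many zeros, and (a) follows. In case (b) the cosine dominates for large $|x|$ outside the disks of radius $1/2$ about its zeros. By Rouch\'{e}'s theorem each distant disk contains exactly one zero, which is real by symmetry. $\hfill\square$

The next theorem is the main result of the paper.

\begin{theorem}\label{th:Bessel}
Let $V\in\P$ and $\kappa,\beta>0$.

\emph{(a)} The series in \emph{(\ref{eq:main})} defines an entire function of the class $\LP$.

\emph{(b)} Suppose that $\beta\le2\kappa$, or that $\kappa\ge1/2$ and $\beta\le2\kappa+1/2$. Then
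\begin{equation}\label{eq:beta}
\sum_{k=0}^{\infty}V(k+\kappa)\frac{z^k}{(\beta)_k\,k!}\in\LP.
\end{equation}

\emph{(c)} If $\beta>2\kappa+1/2$, then \emph{(\ref{eq:beta})} fails for $V(z)=\Gamma(z+\varepsilon)/\Gamma(z)$ and all small $\varepsilon>0$.
\end{theorem}
\textbf{Proof.} (a) Take $\lambda_k=k+\kappa$ in Theorem~\ref{th:Muntz}. The quotient of the two products in (\ref{eq:Muntz}) is
$$
\frac{(-1)^k(k+2\kappa)_{n+1}}{k!\,(n-k)!}=\frac{(2\kappa)_{n+1}}{n!}\,\frac{(-n)_k(n+2\kappa+1)_k}{(2\kappa)_k\,k!}.
$$
Hence all zeros of the polynomial
\begin{equation}\label{eq:Jacobi}
\sum_{k=0}^{n}\frac{V(k+\kappa)}{\sqrt{k+\kappa}}\,\frac{(-n)_k(n+2\kappa+1)_k}{(2\kappa)_k\,k!}\,x^k
\end{equation}
are positive. Substitute $x=-z/(n(n+2\kappa+1))$. The $k$-th term becomes the $k$-th term of (\ref{eq:main}) multiplied by
$$
\prod_{j=0}^{k-1}\frac{(n-j)(n+2\kappa+1+j)}{n(n+2\kappa+1)}.
$$
This factor lies in $[0,1]$ and tends to $1$ as $n\to\infty$. By Property~4, $V$ is log-concave on $(0,\infty)$, so $V(k+\kappa)$ grows at most exponentially. The series is therefore entire, and the polynomials converge to it locally uniformly.

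(b) If $\beta\le2\kappa$, apply (a) with $\beta/2$ in place of $\kappa$ to the function $\sqrt{z}\,V(z+\kappa-\beta/2)$. Now let $\kappa\ge1/2$ and $2\kappa<\beta\le2\kappa+1/2$. By Property~3, $U(z)=\sqrt{z}\,\Gamma(z+1/2)/\Gamma(z+1)$ belongs to $\P$. By Properties~1 and 2, so does
$$
\frac{\sqrt{z}\,\Gamma(z+\kappa)}{\Gamma(z+\beta-\kappa)}
=U(z+\kappa-1/2)\left(\frac{z}{z+\kappa-1/2}\right)^{1/2}\frac{\Gamma(z+\kappa+1/2)}{\Gamma(z+\beta-\kappa)}.
$$
Part (a), applied to the product of this function and $V$, gives (\ref{eq:beta}).

(c) The series is a multiple of ${}_1F_2(\kappa+\varepsilon;\kappa,\beta;z)$. For small $\varepsilon$ it has non-real zeros by Lemma~\ref{lm:asymp}(a). $\hfill\square$

\subsection{Series of the Kummer type}

Without the second factorial the zeros are in general not real, but they avoid a half-plane. For coefficients $(k+a)^s/k!$ this question was studied by Ostrovskii \cite{Ostrovskii}.

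\begin{theorem}\label{th:Kummer}
If $V\in\P$, then the entire function
$$
\sum_{k=0}^{\infty}\frac{V(k+1)}{\sqrt{k+1}}\,\frac{z^k}{k!}
$$
has no zeros with $\Re z>0$.
\end{theorem}
\textbf{Proof.} We follow the Hermite--Biehler scheme. Assume first that $V\in\P_0$. Fix $n\in\N$ and a real $\mu\ne0$, and put
$$
P_1(z)=\prod_{j=0}^{n}\bigl(z^2-(2j+1)^2\bigr),\quad P_2(z)=\prod_{j=-n}^{n}(z-2j),\quad
M_{\mu}(z)=\frac{V(z)}{\sqrt{z}}\,\frac{P_1(z)+\mu P_2(z)}{\prod_{j=1}^{2n+1}(j-z)}.
$$
The zeros of $P_1$ and $P_2$ interlace, so $P_1/P_2$ increases from $-\infty$ to $\infty$ on each component of its real domain. Thus $P_1+\mu P_2=(z-\eta)\prod_{j=-n}^{n}(z-\eta_j)$, where $\eta$ is real, $|\eta|>2n+1$, and
$$
\eta_j\in(2j-1,2j)~~\text{if}~\mu<0,\qquad\eta_j\in(2j,2j+1)~~\text{if}~\mu>0.
$$
It follows that $M_{\mu}=\pm(z-\eta)z^{-1/2}\widetilde{V}B\rho$, with
\begin{align*}
\{\lambda_k\}&=\{1,3,\ldots,2n+1\},&\rho&=\prod_{j=1}^{n}\frac{\eta_j-z}{2j-z},&\widetilde{V}&=V\prod_{j=0}^{n}\frac{z+|\eta_{-j}|}{z+2j+1}&&\text{if}~\mu<0,
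\\
\{\lambda_k\}&=\{2,4,\ldots,2n\},&\rho&=\prod_{j=0}^{n}\frac{\eta_j-z}{2j+1-z},&\widetilde{V}&=V\prod_{j=1}^{n}\frac{z+|\eta_{-j}|}{z+2j}&&\text{if}~\mu>0.
\end{align*}
In both cases $\widetilde{V}\in\P_0$ by Property~2, and $z^{-1/2}\widetilde{V}B\rho$ has the form (\ref{eq:M}). By Lemma~\ref{lm:count}, its residue sum $f$ has at least $n$ real zeros if $\mu<0$, and at least $n-1$ if $\mu>0$. The factor $z-\eta$ turns $f$ into $-e^{-\eta u}(e^{\eta u}f(u))'$. Since $\eta\notin[1,2n+1]$, the function $e^{\eta u}f(u)$ tends to zero at one end of the real line. By Rolle's theorem the same lower bounds hold for the residue sum of $M_{\mu}$.

We now compute this sum. For $0\le k\le2n$ one of the numbers $P_1(k+1)$, $P_2(k+1)$ is zero, and the other is
\begin{align*}
P_2(k+1)&=(-1)^{n-k/2}(2n+k+1)!!\,(2n-k-1)!!&&\text{for even}~k,
\\
P_1(k+1)&=(-1)^{n-(k-1)/2}(2n+k+2)!!\,(2n-k)!!&&\text{for odd}~k.
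\end{align*}
The denominator of $M_{\mu}$ contributes the factor $(-1)^k/(k!\,(2n-k)!)$. Put $e_0=1$ and $e_1=2n+2$. Let $e_{k+2}/e_k$ equal $(2n+k+3)(2n-k)$ for even $k$ and $(2n+k+4)(2n-k-1)$ for odd $k$. Define
$$
E_n(z)=\sum_{k=0}^{2n}e_k\frac{V(k+1)}{\sqrt{k+1}}\,\frac{z^k}{k!},\qquad E_n(ix)=C_n(x)+iS_n(x),
$$
where $C_n$ and $S_n$ are real polynomials, even and odd respectively. With $x=e^{-u}$, the residue sum of $M_{\mu}$ is a nonzero multiple of $x(C_n(x)+\nu S_n(x))$, where $\nu=-c/\mu$ and $c>0$ depends only on $n$.

For each real $\nu\ne0$ we apply the two lower bounds to $\nu$ and $-\nu$. By parity, $C_n+\nu S_n$ has at least $2n-1$ real zeros. Its degree is $2n$, so all its zeros are real. Letting $\nu\to0$ gives the same for $C_n$. Hence $S_n/C_n$ is holomorphic in the lower half-plane and omits all nonzero real values there. Being an open map, it omits zero as well. Its derivative at the origin is positive, so its imaginary part is negative in the lower half-plane. In particular it never equals $i$ there, which means that $E_n$ has no zeros in $\Pi$.

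By Property~4 and Hurwitz's theorem this remains true for every $V\in\P$. Finally, $e_k/(2n+2)^k$ lies in $(0,1]$ and tends to $1$ as $n\to\infty$. So $E_n(z/(2n+2))$ converges locally uniformly to the series in the theorem, and Hurwitz's theorem applies once more. $\hfill\square$

\section{Applications}

\subsection{Zeros of the hypergeometric and Fox--Wright functions}

\begin{theorem}\label{th:KK}
Let $p\ge1$, $\b\in\R^p$, $\b\ge1/2$ and $\beta>0$. The following statements are equivalent.

\emph{(i)} ${}_pF_{p+1}(\a;\b,\beta;z)$ has only real zeros for all $\a\ge\b$.

\emph{(ii)} ${}_pF_{q}(\a;\b,\beta,\cc;z)$ has only real zeros for all $\a\ge\b$, all $q>p$ and all positive $\cc\in\R^{q-p-1}$.

\emph{(iii)} $\beta\le2\min(\b)+1/2$.

\noindent For arbitrary $\b>0$, statement \emph{(i)} still implies \emph{(iii)}, and \emph{(ii)} holds if $\beta\le2\min(\b)$.
\end{theorem}
\textbf{Proof.} Put $\kappa=\min(\b)$. By Property~2, $V(z)=\Gamma(z+\a-\kappa)/\Gamma(z+\b-\kappa)$ belongs to $\P$. Under either of the stated sufficient conditions, Theorem~\ref{th:Bessel}(b) gives (i). By the theorems of Laguerre and of P\'{o}lya and Schur \cite{PS}, dividing the $k$-th Taylor coefficient by $(c)_k$, $c>0$, preserves $\LP$. So (i) is equivalent to (ii). If (iii) fails, take $a_i=b_i+\varepsilon$ for one index with $b_i=\kappa$, and $a_j=b_j$ for the others. Then (i) fails by Theorem~\ref{th:Bessel}(c). $\hfill\square$

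\textbf{Remark.} In particular, the conjecture of Kalmykov and Karp is true for all positive parameters whenever the smallest lower parameter is one of those not paired with an upper parameter. For example, ${}_pF_q(\a;\b;z)\in\LP$ if $p<q$ and $\min(\a)\ge\max(\b)$. Formula (\ref{eq:Jacobi}) gives a terminating version: all zeros of ${}_{p+2}F_{p+1}(-n,n+\beta+1,\a;\beta,\b;x)$ are positive if $\a\ge\b\ge\beta/2>0$.

The next statement complements the theorem of \cite{KL} on Kummer type functions with zeros in the right half-plane.

\begin{theorem}\label{th:pFp}
If $\a,\b\in\R^p$ and $\a\ge\b\ge1$, then all zeros of ${}_pF_p(\a;\b;z)$ satisfy $\Re z\le0$.
\end{theorem}
\textbf{Proof.} Apply Theorem~\ref{th:Kummer} to $V(z)=\sqrt{z}\,\Gamma(z+\a-1)/\Gamma(z+\b-1)$. $\hfill\square$

The parameters need not be paired at all. It is enough to examine the Mellin--Barnes integrand on one vertical line.

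\begin{theorem}\label{th:Fox}
Let $W(s)=\prod_{i}\Gamma(A_is+a_i)/\prod_{j}\Gamma(B_js+b_j)$ with $A_i,B_j>0$. Suppose that for some $\kappa>0$ we have $a_i>\kappa A_i$ and $b_j\ge\kappa B_j$ for all $i,j$, and that
$$
\tau\mapsto\tau\,\bigl|\Gamma(\kappa+i\tau)W(-\kappa+i\tau)\bigr|^2
$$
is nondecreasing on $(0,\infty)$. Then the Fox--Wright function $\sum_kW(k)z^k/k!$ belongs to $\LP$.
\end{theorem}
\textbf{Proof.} By Property~3, $V(z)=\sqrt{z}\,\Gamma(z+\kappa)W(z-\kappa)$ belongs to $\P$. For this $V$ the series (\ref{eq:main}) equals $\Gamma(2\kappa)\sum_kW(k)z^k/k!$. $\hfill\square$

\subsection{Multiplier sequences}

A real sequence $\{\gamma_k\}$ is a multiplier sequence if the map $\sum c_kx^k\mapsto\sum\gamma_kc_kx^k$ preserves the class of real polynomials with only real zeros. For $\gamma_k\ge0$ this holds exactly when $\sum\gamma_kz^k/k!\in\LP$ \cite{PS}. Csordas and Forg\'{a}cs \cite[Problem~6]{CF} asked whether for every $s>0$ there is an $m\in\N$ with $\sum k^sz^k/(k!)^m\in\LP$. For integer $s$ this follows from Laguerre's method \cite[Theorem~6]{BS}. We show that the answer is positive, and that one $m$ serves all $s$.

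\begin{theorem}\label{th:multiplier}
\emph{(a)} If $V\in\P$ and $\kappa\ge1/2$, then $\{V(k+\kappa)/k!\}$ is a multiplier sequence.

\emph{(b)} $\sum_kk^sz^k/(k!)^2\in\LP$ for all $s\ge1/2$. In particular, $\{\sqrt{k}/k!\}$ is a multiplier sequence.

\emph{(c)} $\sum_kk^sz^k/(k!)^8\in\LP$ for all $s>0$.
\end{theorem}
\textbf{Proof.} Part (a) is (\ref{eq:beta}) with $\beta=1$. The series in (b), divided by $z$, is (\ref{eq:main}) with $\kappa=1$ and $V(z)=z^{s-1/2}$. The series in (c), divided by $z$, is (\ref{eq:main}) with $\kappa=1/2$ and
$$
V(z)=V_1(z)\frac{(z+1/2)^s}{\Gamma(z+5/2)^6},\qquad V_1(z)=\frac{\sqrt{z}\,(z+3/2)^6}{(z+1/2)^2}.
$$
Here $V_1\in\P$ by Property~3, since
$$
\tau\frac{d}{d\tau}\log|V_1(i\tau)|=\frac{144\tau^4-56\tau^2+9}{32(\tau^2+1/4)(\tau^2+9/4)}>0.
$$
Hence $V\in\P$. $\hfill\square$

\textbf{Remark.} Part (a) with $\kappa=1$ and $V(z)=\log(1+z)$ shows that $\{\log(k+2)/k!\}$ is a multiplier sequence; logarithmic sequences are the subject of \cite[Section~2]{CF}. The choice $V(z)=\Gamma(z)^{2-\alpha}$, $\alpha\ge2$, recovers the result of \cite{KM} quoted in the introduction. That paper also proves that the zeros are simple, which we do not address.

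\textbf{Remark.} We have not proved (\ref{eq:beta}) up to $\beta=2\kappa+1/2$ for $\kappa<1/2$. One well-known series with $\kappa=0$ and $\beta=1/2$ can be treated directly. Put $W_m(s)=\Gamma(ms+1)/\Gamma((m+1)s+1)$. Craven and Csordas \cite[Conjecture~3.17]{CC} conjectured that $f_m(z)=\sum_kW_m(k)z^k/k!\in\LP$ for all $m\in\N$. Lucas \cite{Lucas} proved this for $m=3$ using a cosine transform and Rouch\'{e}'s theorem. The same two tools give every real $m\ge1$. Binet's formula for $\log\Gamma$ shows that, for some $R>0$,
$$
\frac{W_m(s)}{W_1(s)}=\sqrt{\frac{2m}{m+1}}\,R^s\exp\Bigl(-\int_0^{\infty}e^{-st}L(t)dt\Bigr),\quad
L(t)=\frac{\phi_t(m+1)-\phi_t(m)-\phi_t(2)+\phi_t(1)}{t},
$$
where $\phi_t(y)=1/(e^{t/y}-1)$. The derivative $\phi_t'(y)=t/(2y\sinh(t/2y))^2$ increases with $y$, so $L\ge0$. Letting $s\to0$ we get $\int_0^{\infty}L(t)dt<\log\sqrt2$. Expanding the exponential, we can write it as $1+\int_0^{\infty}e^{-st}L_1(t)dt$ with $\int_0^{\infty}|L_1(t)|dt<\sqrt2-1$. Since $W_1(k)/k!=1/(2k)!$, the function $f_m(-x^2/R)$ is a multiple of
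$$
\cos x+\int_0^{\infty}\cos(xe^{-t/2})L_1(t)dt.
$$
The first term dominates on the lines $\Re x=k\pi$ and for large $|\Im x|$. So each strip between consecutive lines contains exactly one zero, which must be real. This proves the conjecture.

\subsection{The function ${}_1F_2$}

Theorem~\ref{th:KK} concerns all $\a\ge\b$ at once. For $p=1$ the parameters can be classified individually. We use the classical quadratic identity for third order equations \cite{Gregus}. Inclusion and exclusion regions were obtained earlier in \cite{CCP} by a different method.

\begin{theorem}\label{th:1F2}
Let $a\ge1/2$, $0<b\le c$ and $F(z)={}_1F_2(a;b,c;z)$.

\emph{(a)} If $c\ge2b-1$, then $F\in\LP$ if and only if $b+c\le3a+1/2$ or $a-b\in\N_0$.

\emph{(b)} If $c<2b-1$, then $F\in\LP$ if and only if $a\ge A(b,c)$, where $A(b,c)$ is the largest value of $a$ for which $F$ has a multiple real zero. The function $A$ is real analytic and strictly increasing in each variable, and $(b+c-1/2)/3<A(b,c)<b$.
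\end{theorem}
\textbf{Proof.} Let $\delta$ be as in Lemma~\ref{lm:asymp}. If $a-b\in\N_0$, then $F\in\LP$ by Laguerre's theorem. If $\delta<0$, then $a<c$, and by Lemma~\ref{lm:asymp}(a) we have $F\notin\LP$ unless $a-b\in\N_0$. This exception does not occur in case (b), where $\delta<0$ forces $a<b$. It remains to consider $\delta\ge0$.

Let $\Omega$ be the convex set of positive triples $(a,b,c)$ with $a>1/2$ and $\delta>0$. By Lemma~\ref{lm:asymp}(b), the number $N(a,b,c)$ of non-real zeros is finite on $\Omega$. It is constant near every point at which $F$ has no multiple real zero.

Put $y(x)=F(-x)$, $\sigma=\max\{0,(b+c-2)/3\}$ and $w(u)=e^{\sigma u}y(e^u)$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $\sigma$, $\sigma+1-b$, $\sigma+1-c$. The hypergeometric equation reads
$$
w'''-s_1w''+s_2w'-s_3w+e^u\bigl(w'+(a-\sigma)w\bigr)=0.
$$
Consequently $E=ww''-\frac12w'^2-s_1ww'+\frac12(s_2+e^u)w^2$ satisfies
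\begin{equation}\label{eq:energy}
E'=-s_1w'^2+\bigl(s_3-d\,e^u\bigr)w^2,\qquad d=\min\{a-1/2,\,\delta/3\}.
\end{equation}
At a zero of $w$ we have $E\le0$, with equality exactly when the zero is multiple. If $\sigma>0$, then
$$
s_1=0,\qquad s_3=\sigma(c+1-2b)(b+1-2c)/9,\qquad E(-\infty)=0.
$$
If $\sigma=0$, then $s_1\ge0$, $s_3=0$ and $E(-\infty)=(1-b)(1-c)/2$. On $\Omega$ we have $d>0$, and for $b\le c$ there are three cases.

1. If $c\ge\max\{1,2b-1\}$, then $s_3\le0$ and $E(-\infty)\le0$. So $E<0$ everywhere, and there are no multiple real zeros.

2. If $c<1$, then $\sigma=0$ and $E$ is strictly decreasing.

3. If $c<2b-1$, then $b>1$, $\sigma>0$ and $s_3>0$. So $E$ first increases from $0$ and then decreases.

Suppose that $x_0=e^{u_0}$ is a multiple zero of $y$. Then we are in case 2 or 3, and $E>0$ on $(-\infty,u_0)$. Hence $y>0$ on $[0,x_0)$. In particular, $x_0$ is the only multiple real zero. The equation has order three, so $y''(x_0)\ne0$ and therefore $y''(x_0)>0$. The identity $\partial_a\log(a)_k=\int_0^1t^{a-1}(1-t^k)(1-t)^{-1}dt$, together with $y(x_0)=0$, gives
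$$
\frac{\partial y}{\partial a}(x_0)=-\int_0^1\frac{t^{a-1}y(tx_0)}{1-t}dt<0.
$$
In the same way $\partial_by(x_0)>0$ and $\partial_cy(x_0)>0$. For nearby parameters let $\varphi(a,b,c)$ be the value of $y$ at its local minimum near $x_0$. This function is real analytic, with $\partial_a\varphi<0$, $\partial_b\varphi>0$ and $\partial_c\varphi>0$. The two zeros near $x_0$ are real exactly when $\varphi\le0$. So locally $N$ takes one value for $\varphi\le0$, and a value larger by two for $\varphi>0$. We conclude that throughout $\Omega$ the function $N$ is nonincreasing in $a$ and nondecreasing in $b$ and $c$.

In case 1, $N$ does not depend on $a$. It vanishes when $a-b$ is a large integer, so $N=0$. In case 2, $N(a,b,c)\le N(a,b,1)=0$. The points with $a=1/2$ or $\delta=0$ are limits of points with larger $a$. This proves (a).

In case 3 put $a_0=(b+c-1/2)/3$, so that $1/2<a_0<b$. For $a=a_0$ formula (\ref{eq:energy}) gives $E>0$, so none of the zeros of $F$ is real. By Hurwitz's theorem $N>0$ for $a$ slightly larger than $a_0$. For $a=b$ we have $F(z)={}_0F_1(-;c;z)$, whose zeros are real and simple, so $N=0$ near $a=b$. Since $\LP$ is closed and $N$ is monotone, the admissible values of $a$ form a half-line $[A,\infty)$ with $a_0<A<b$. The function $N$ jumps exactly at the values of $a$ that give a multiple real zero, and $A$ is the largest of them. Locally the graph of $A$ is the surface $\varphi=0$, and the implicit function theorem gives the remaining claims. $\hfill\square$

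\section{Appendix. Properties of the class $\P$}

\textbf{Property~1.} Functions in $\P$ have no zeros in $\Pi$, because $|V(x\pm i\tau)|\ge V(x)>0$. Let $V$ be holomorphic and zero-free in $\Pi$ and positive on $(0,\infty)$. Since $\partial_{\tau}\log|V(x+i\tau)|=-\Im(V'/V)$, we have
$$
V\in\P\quad\Longleftrightarrow\quad\Im(V'/V)\le0~~\text{in}~\Q.
$$
It is immediate from (\ref{eq:P}) that $\P$ is closed under products, positive powers and the shifts $V(z)\mapsto V(z+t)$, $t\ge0$. It contains $z$, the functions $e^{Az}$ with real $A$, and hence all canonical products of genus at most one with negative zeros.

\textbf{Property~2.} If $a\ge b\ge0$, then $(z+b)/(z+a)\in\P$, because
$$
\left|\frac{x+i\tau+b}{x+i\tau+a}\right|^2=1-\frac{(x+a)^2-(x+b)^2}{(x+a)^2+\tau^2}.
$$
By the product formula for the gamma function, $\Gamma(z+a)/\Gamma(z+b)$ and $1/\Gamma(z+b)$ belong to $\P$ as well. A nonzero complete Bernstein function, such as $\log(1+z)$, satisfies $V'(z)/V(z)=\int_0^{\infty}\eta(t)(z+t)^{-2}dt$ with $0\le\eta\le1$ \cite[Theorem~6.10]{SSV}. It belongs to $\P$ by Property~1.

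\textbf{Property~3.} Membership in $\P$ can be tested on the imaginary axis. Let $V$ be holomorphic and zero-free on $\overline{\Pi}\setminus\{0\}$ and positive on $(0,\infty)$. Suppose that $\Im(V'/V)$ is bounded above in $\Q$ and that $|V(i\tau)|$ is nondecreasing for $\tau>0$. Then $V\in\P$. Indeed, the harmonic function $\Im(V'/V)$ is nonpositive on the boundary of $\Q$ except possibly at $0$ and $\infty$, so the extended maximum principle applies.

The boundedness condition holds for products of $\sqrt{z}$, real powers of $z+a$, and the functions $\Gamma(Az+a)$ and $1/\Gamma(Az+b)$, where $A,a>0$ and $b\ge0$. For the gamma factors this follows from
$$
0\le\Im\frac{\Gamma'(x+i\tau)}{\Gamma(x+i\tau)}=\sum_{k=0}^{\infty}\frac{\tau}{(x+k)^2+\tau^2}\le\frac{1}{2x}+\frac{\pi}{2},\qquad x,\tau>0.
$$
In particular, $U(z)=\sqrt{z}\,\Gamma(z+1/2)/\Gamma(z+1)$ belongs to $\P$, since $|U(i\tau)|^2=\tanh\pi\tau$.

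\textbf{Property~4.} Every $V\in\P$ is log-concave on $(0,\infty)$. It is also a locally uniform limit in $\Pi$ of functions $e^{A_jz}V_j(z)$ with $A_j\in\R$ and $V_j\in\P_0$.

To see this, put $\chi=V'/V$. The function $-\chi(\sqrt{\zeta})$ is holomorphic in $\C\setminus(-\infty,0]$ and real on $(0,\infty)$. By Property~1 its imaginary part is nonnegative in the upper half-plane. Nevanlinna's representation gives
$$
\chi(z)=c_0-c_1z^2+\int_{[0,\infty)}\left(\frac{1}{z^2+t}-\frac{1}{1+t}\right)d\mu(t),
$$
where $c_0\in\R$, $c_1\ge0$, and $\mu$ is a nonnegative measure with $\int(1+t)^{-2}d\mu(t)<\infty$. So $\chi$ is nonincreasing on $(0,\infty)$, which is the first claim.

Let $\mu_j$ be the restriction of $\mu$ to $[0,j]$ plus the mass $c_1j^2$ at the point $j$, and put $\chi_j(z)=\int(z^2+t)^{-1}d\mu_j(t)$. Since $j^2((z^2+j)^{-1}-j^{-1})\to-z^2$, there are real numbers $A_j$ such that $A_j+\chi_j\to\chi$ locally uniformly in $\Pi$. The function $\chi_j$ is holomorphic outside a segment of the imaginary axis and is $O(z^{-2})$ at infinity. Also $\Im\chi_j\le0$ in $\Q$. Therefore
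$$
V_j(z)=C_j\exp\left(-\int_{z+1/j}^{\infty}\chi_j(t)dt\right)
$$
belongs to $\P_0$ for every $C_j>0$. Choosing $C_j$ so that $e^{A_j}V_j(1)=V(1)$, we obtain $e^{A_jz}V_j(z)\to V(z)$.

\end{document}
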